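\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,esint,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\Pm}{\mathrm{Pm}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sJ}{\mathscr{J}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}

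\begin{document}

\title[Steady reversed-field pinches]{On steady reversed-field pinches of 3D incompressible MHD equations under helical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady states of the incompressible, viscous and resistive MHD equations in a periodic cylinder with a conducting wall, driven only by a constant loop voltage. A reversed-field pinch is a state whose mean axial field at the wall is opposite to its axial flux. Steady states of this kind have long been seen in simulations, but analytically they were known only through truncated expansions. First, we derive exact balance laws for helical states, which tie the wall field to the dissipation. Then we show that at small flux the axisymmetric state is isolated in a neighborhood whose size does not depend on the Hartmann number. Finally, by Leray--Schauder degree, we prove that for every magnetic Prandtl number and every large Hartmann number, each value $F<1$ of the reversal parameter is attained by a smooth steady helical state. Its pinch parameter is bounded independently of the Hartmann number. As the resistivity tends to zero at fixed viscosity, a subsequence of these states converges to a non-axisymmetric ohmic equilibrium with the same reversal.
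\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} Incompressible MHD equations; Helical symmetry; Reversed-field pinch; Ohmic equilibria; Leray--Schauder degree.}

\section{Introduction and Main results}

This paper deals with the reversed-field pinch, a current-carrying plasma column in which the axial magnetic field changes sign between the core and the wall. We want to know whether a constant voltage alone can hold such a column in a steady state, and whether it can still do so when the dissipation is small. Let $(r,\theta,z)$ be cylindrical coordinates, and let $\Om$ be the cylinder $\{r<1\}$ with $z\in\mathbb R/L\mathbb Z$. The steady motion of an incompressible conducting fluid in $\Om$ obeys
\begin{equation}\label{mhd}
\begin{cases}
(\bv\cdot\nabla)\bv+\nabla p=\bJ\times\bB+\nu\Delta\bv,&\text{in }\Om,\\
E\be_z-\nabla\phi+\bv\times\bB=\eta\bJ,\qquad \bJ=\curl\bB,&\text{in }\Om,\\
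\dv\bv=\dv\bB=0,&\text{in }\Om,\\
\bv=0,\quad \bB\cdot\bn=0,\quad \phi=0,&\text{on }\partial\Om.
\end{cases}
\end{equation}
Here $\bv$ is the velocity, $\bB$ the magnetic field, $p$ the pressure, $\phi$ the electrostatic potential and $\bn$ the outward normal. All unknowns are periodic in $z$. The viscosity $\nu$, the resistivity $\eta$ and the applied electric field $E$ are positive constants. The boundary conditions describe a rigid, perfectly conducting wall along which the loop voltage $EL$ is applied.

We choose the unit of $\bv$ and $\bB$ so that $E=2\eta$. The Hartmann number and the magnetic Prandtl number are then
\[
\Ha=(\nu\eta)^{-1/2},\qquad \Pm=\nu/\eta .
\]
Write $\fint f$ for the mean of $f$ over $\Om$, and $\langle f\rangle(r)$ for its mean over $\theta$ and $z$. The axial flux, the \emph{reversal parameter} and the \emph{pinch parameter} are
\begin{equation}\label{FT}
\beta=\fint B_z,\qquad F=\frac{\langle B_z\rangle(1)}{\beta},\qquad \Theta=\frac{\langle B_\theta\rangle(1)}{\beta},
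\end{equation}
the last two being defined for $\beta\ne0$. A solution with $F<0$ is a \emph{reversed-field pinch}. For every $\beta$, system \eqref{mhd} has the \emph{trivial solution}
\begin{equation}\label{triv}
\bv=0,\qquad \bB^\beta=r\be_\theta+\beta\be_z,\qquad p=-r^2,\qquad\phi=0,
\end{equation}
for which $F=1$.

\subsection{Backgrounds}

Spontaneous field reversal was observed in the ZETA experiment in the 1960s, see the reviews \cite{BN,Mar}. Taylor \cite{Tay} explained its onset by minimizing the magnetic energy at fixed helicity and flux, which gives $F<0$ when $\Theta$ exceeds about $1.2$. His argument does not explain why the reversal survives resistive diffusion. Two questions arise:
\begin{itemize}
\item Does the driven dissipative system have a steady state with $F<0$?
\item Can $\Theta$ remain bounded for such states as the dissipation tends to zero?
\end{itemize}

An argument of Cowling's type \cite{Cow} rules out axisymmetric examples. Pustovitov \cite{Pus} pointed out that a helical deformation may remove this obstruction. Steady helical states with reversed field, called single helicity states, were then found numerically by Cappello and Paccagnella \cite{CP} and by Finn, Nebel and Bathke \cite{FNB}. Cappello and Escande \cite{CE} identified the Hartmann number as the parameter that separates these laminar states from turbulent ones, and nearly helical states have been observed in experiments \cite{Lor}. Most of these simulations use a pressureless model. We refer to \cite{BCE} for the effect of uniform resistivity, and to \cite{CSB,SMC} for simulations of incompressible pinches.

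Much less is known analytically. The closest work is that of Bonfiglio, Escande, Zanca and Cappello \cite{BEZC}; see also \cite{APS}, where the existence of single helicity ohmic states is described as a longstanding issue. They obtain helical ohmic equilibria by second-order perturbation theory around a paramagnetic pinch with a small axial field at the edge, together with a necessary criterion for reversal. The expansion is truncated, so it does not produce an exact solution. Paccagnella \cite{Pa2} later searched for such equilibria numerically, found essentially only approximately ohmic ones, and noted that his model proves neither existence nor non-existence. For incompressible flow, Montgomery, Phillips and Theobald \cite{MPT} computed helical steady states perturbatively, and Kim and Krommes \cite{KKr} bounded the electromotive force by means of the energy balance. General existence theorems for dissipative equilibria, such as \cite{SW}, provide one solution, which in our setting may be \eqref{triv}. To our knowledge, no steady solution of \eqref{mhd} with $F<0$ had been proved to exist for any values of the parameters.

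We answer both questions affirmatively for \eqref{mhd}. The proof uses no expansion in the amplitude.

\subsection{Balance laws for helical states}

Let $k>0$ be an integer multiple of $2\pi/L$, and set
\[
\bxi=\be_z+kr\be_\theta,\qquad \alpha=\theta-kz .
\]
A function or vector field is \emph{helical} if it is invariant under the screw motions generated by $\bxi$. For a vector field, this means that its cylindrical components depend only on $r$ and $\alpha$. A solution is helical if $\bv$ and $\bB$ are. The components $\bv\cdot\bxi$ and $\bB\cdot\bxi$ are unrestricted.

Our first result shows that a helical deformation always lowers the wall field, and that reversal requires a large enough current.

\begin{theorem}\label{thm1}
Let $(\bv,\bB)$ be a smooth solution of \eqref{mhd} with $\beta>0$.
\begin{enumerate}
\item If it is axisymmetric, then $F=1$.
\item If it is helical and nontrivial, then $F<1$ and
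\begin{equation}\label{law}
\frac1\beta=\Theta+k(1-F),\qquad \Theta\ge\frac2k(1-F).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) is the classical obstruction mentioned above. Since $\fint J_z=2\beta\Theta$, the equality in \eqref{law} reads
\[
E=\eta\Big(1+\frac{k(1-F)}{\Theta}\Big)\fint J_z .
\]
It gives the exact excess of the loop voltage over its classical ohmic value.
\end{remark}

\subsection{Steady helical states with reversed field}

Let $\sJ_0,\sJ_1$ be the Bessel functions of the first kind, and let $x_1<x_2<\cdots$ be the positive zeros of $x\sJ_0(x)+\sJ_1(x)$. We assume that
\begin{equation}\label{window}
x_{2l-1}<\sqrt3\,k<x_{2l}\qquad\text{for some }l\ge1 .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm2}
Assume \eqref{window} and let $P_0>0$. There are constants $H_0,C_0>0$, depending only on $k$ and $P_0$, such that the following hold whenever $\Ha\ge H_0$ and $\Pm\ge P_0$.
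\begin{enumerate}
\item For every $F<1$, system \eqref{mhd} has a smooth helical solution with $\beta>0$ and reversal parameter $F$. Its pinch parameter satisfies
\begin{equation}\label{Tbound}
\frac2k(1-F)\le\Theta\le C_0(2-F).
\end{equation}
\item For every $\Theta>C_0$, system \eqref{mhd} has a smooth helical solution with $\beta>0$ and pinch parameter $\Theta$. Its reversal parameter satisfies
\[
1-\frac{k\Theta}{2}\le F\le 1-\frac{\Theta}{C_0}<0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We have $x_1\approx2.735$ and $x_2\approx5.691$, so \eqref{window} holds for $1.6\le k\le3.2$. This interval contains a multiple of $2\pi/L$ whenever $L\ge2$. Hence every cylinder of length $L\ge2$ carries steady reversed-field pinches. For comparison, the dominant modes quoted in \cite{Pa1} for the MST and RFX-mod devices correspond to values of $k$ between $1.6$ and $2.1$.
\end{remark}

\begin{remark}
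The constants $H_0$ and $C_0$ come from a compactness argument and are not explicit. We make no claim about the stability of the solutions. The theorem does not cover variable resistivity, the pressureless model or toroidal curvature.
\end{remark}

The uniform bound \eqref{Tbound} allows us to pass to the limit of small dissipation. A divergence-free helical field $\bB$ tangent to the wall has a \emph{helical flux function} $\chi$, defined by
\begin{equation}\label{chi}
\nabla\chi=\bB\times\bxi\ \text{ in }\Om,\qquad \chi=0\ \text{ on }\partial\Om,
\end{equation}
see \cite{JOKF} and Lemma \ref{lem-flux}. A \emph{flux weight} is a function $g=f(\chi)\mathbf 1_U$, where $U$ is relatively open in $\overline\Om$ and $f\in C^\infty(\mathbb R)$ vanishes near $\chi(\partial U)$. Here $\partial U$ is the boundary relative to $\overline\Om$, so every $f$ is allowed when $U=\overline\Om$. Following Kruskal and Kulsrud \cite{KK}, we call $\bB$ \emph{ohmic} if it satisfies the flux-surface averages of Ohm's law, that is,
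\begin{equation}\label{ohmic}
\fint g\,(\bJ-2\be_z)\cdot\bxi=\fint g\,(\bJ-2\be_z)\cdot\bB=0\qquad\text{for every flux weight }g.
\end{equation}

\begin{theorem}\label{thm3}
Assume \eqref{window} and fix $F<1$. Let $(\bv_n,\bB_n)$ be solutions given by Theorem \ref{thm2}(1), with $P_0=1$, for parameters such that $\Ha_n\to\infty$ and $\Pm_n\to\infty$. Along a subsequence, $\bv_n\to0$ strongly and $\bB_n\rightharpoonup\bB$ weakly in $H^1(\Om)$. The limit is helical and satisfies
\[
\bJ\times\bB=\nabla p,\quad \dv\bB=0\ \text{ in }\Om,\qquad \bB\cdot\bn=0\ \text{ on }\partial\Om,
\]
for some $p\in W^{1,3/2}(\Om)$. It is ohmic, has positive flux and reversal parameter $F$, satisfies \eqref{Tbound}, and is not axisymmetric.
\end{theorem}

The hypotheses include the limit $\eta\to0$ at fixed $\nu$. Taking $F<0$, we obtain a single helicity ohmic equilibrium with reversed field inside a circular wall.

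Let us describe the proof. Write $\bB=\bB^\beta+\bb$ and $\bj=\curl\bb$, and consider the \emph{current deficit}
\begin{equation}\label{D}
D=-\fint j_z .
\end{equation}
The energy balance shows that $D>0$ for every nontrivial solution, and the balance of helical flux gives $\langle B_z\rangle(1)=\beta-D/(2k)$. So it suffices to find solutions with $\beta$ small and $D$ not small. The magnetic helicity balance turns the linear functional $D$ into a quadratic form of lower order than the dissipation. This gives enough compactness to show that, at small flux, nontrivial solutions have $D\ge\delta$ with $\delta$ independent of $\Ha$. Existence then follows by comparing the total degree with the index of the trivial solution, as in the work of Velte \cite{Vel} on Taylor vortices.

Section 2 derives the balance laws and proves Theorem \ref{thm1}. Section 3 computes the index of the trivial solution for large $\Ha$. Section 4 establishes the lower bound for $D$ and proves Theorems \ref{thm2} and \ref{thm3}.

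\section{Fixed point formulation and balance laws}

In this section we rewrite \eqref{mhd} as a fixed point equation and derive the integral identities used later. We put $(\ff,\mathbf g)=\fint\ff\cdot\mathbf g$ and $\|\ff\|^2=(\ff,\ff)$, and define
\begin{align*}
\mathcal V&=\{\bv\in H^1_0(\Om)^3\mid \dv\bv=0\},\\
\mathcal W&=\Big\{\bb\in H^1(\Om)^3\ \Big|\ \dv\bb=0,\ \bb\cdot\bn|_{\partial\Om}=0,\ \fint b_z=0\Big\},
\end{align*}
with inner products $(\nabla\bv,\nabla\mathbf w)$ and $(\curl\bb,\curl\bc)$ respectively.

A curl-free field in $\Om$ has the form $\nabla q+c\,\be_z$ with $q$ periodic. We have $c=0$ if the $z$-component of the field has mean zero. If the field is normal to the wall, then again $c=0$, and $q$ can be chosen to vanish on the wall. We also need the following standard facts.

\begin{lemma}[\cite{Gal,Sch}]\label{lem-std}
\begin{itemize}
\item[(a)] For $\bb\in\mathcal W$ we have $\|\nabla\bb\|\le\|\curl\bb\|$, and $\|\curl\bb\|$ is equivalent to the $H^1$ norm.
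\item[(b)] For $\ff\in L^2$ there are unique $\cC\ff\in\mathcal W$ and $\phi\in H^1_0$ with $\curl\cC\ff=\ff-\nabla\phi$. The field $\cC\ff$ is characterized by $(\curl\cC\ff,\curl\bc)=(\ff,\curl\bc)$ for all $\bc\in\mathcal W$.
\item[(c)] For $\ff\in H^{-1}$ there is a unique $\cS\ff\in\mathcal V$ such that $-\Delta\cS\ff-\ff$ is the gradient of a periodic function.
\item[(d)] For $m\ge0$, the operators $\cC:W^{m,q}\to W^{m+1,q}$ $(2\le q<\infty)$ and $\cS:W^{m,q}\to W^{m+2,q}$ $(3/2\le q<\infty)$ are bounded.
\end{itemize}
\end{lemma}

The inequality in (a) comes from $|\nabla\bb|^2-|\curl\bb|^2=\dv((\bb\cdot\nabla)\bb)$, since the normal component of $(\bb\cdot\nabla)\bb$ on the wall is $-b_\theta^2$. Part (b) is the Hodge decomposition for a domain with connected boundary. By uniqueness, $\cS$ and $\cC$ commute with the orientation-preserving isometries of $\Om$.

Let $\bB=\bB^\beta+\bb$ with $\bb\in\mathcal W$, and $\bj=\curl\bb$. Then $\bJ=2\be_z+\bj$ and
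\[
\bJ\times\bB=\bj\times\bB+2\be_z\times\bb-\nabla r^2 ,
\]
while Ohm's law becomes $\eta\bj=\bv\times\bB-\nabla\phi$. Hence \eqref{mhd} with flux $\beta$ is equivalent to $(\bv,\bb)=T_\beta(\bv,\bb)$, where
\begin{equation}\label{T}
T_\beta(\bv,\bb)=\Big(\nu^{-1}\cS\big[\bj\times\bB+2\be_z\times\bb-(\bv\cdot\nabla)\bv\big],\ \eta^{-1}\cC[\bv\times\bB]\Big).
\end{equation}

\begin{lemma}\label{lem-T}
The map $(\beta,\bv,\bb)\mapsto T_\beta(\bv,\bb)$ from $\mathbb R\times\mathcal V\times\mathcal W$ to $\mathcal V\times\mathcal W$ is smooth and compact, and its fixed points are smooth in $\overline\Om$. If $(\bv,\bb)=\tau T_\beta(\bv,\bb)$ with $0\le\tau\le1$, then
\begin{equation}\label{energy}
\|\bj\|^2+\Pm\,\|\nabla\bv\|^2=2D,\qquad 0\le D\le2 .
\end{equation}
In particular, $D=0$ only if $(\bv,\bb)=0$.
\end{lemma}

\begin{proof}
The map is a continuous quadratic polynomial. On bounded sets, the first bracket in \eqref{T} is bounded in $L^{3/2}$ and the second in $W^{1,3/2}$. Compactness follows from Lemma \ref{lem-std} and the compact embeddings $W^{2,3/2}\subset H^1$ and $W^{1,3/2}\subset L^2$.

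At a fixed point, $\bv\times\bB\in L^3$ gives $\bb\in W^{1,3}$, and we also have $\bv\in W^{2,3/2}\subset W^{1,3}$. So both fields lie in every $L^q$ with $q<\infty$. A second application of Lemma \ref{lem-std}(d) puts them in every $W^{1,q}$, and iteration gives smoothness.

Testing the first equation with $\bv$ gives $\nu\|\nabla\bv\|^2=\tau(\bJ\times\bB,\bv)$. Since $\bJ$ is orthogonal to $\nabla H^1_0$, the second equation gives $\eta(\bj,\bJ)=\tau(\bv\times\bB,\bJ)$. The two right-hand sides add up to zero, and $(\bj,\bJ)=\|\bj\|^2-2D$. This is the equality in \eqref{energy}. Finally, $D^2\le\|\bj\|^2\le2D$.
\end{proof}

The wall fields are moments of the current. Indeed, $\langle j_z\rangle=r^{-1}(r\langle b_\theta\rangle)'$ and $\langle j_\theta\rangle=-\langle b_z\rangle'$, while $\fint f=2\int_0^1\langle f\rangle r\,dr$. Using $\fint b_z=0$, we find for every $\bb\in\mathcal W$ that
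\begin{equation}\label{wall}
\fint j_z=2\langle b_\theta\rangle(1),\qquad \fint rj_\theta=-2\langle b_z\rangle(1).
\end{equation}

Helical symmetry yields two families of identities in which the velocity does not appear. They are the averaged Ohm's laws of \cite{FNB,KK}, and are related to the weighted helicities of \cite{BDM}.

\begin{lemma}\label{lem-flux}
Let $(\bv,\bB)$ be a helical solution of \eqref{mhd}. Then there is a smooth function $\chi$ satisfying \eqref{chi}, and for every flux weight $g$,
\begin{equation}\label{avg}
\fint g\,\bj\cdot\bxi=0,\qquad \fint g\,\bj\cdot\bB=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\bB$ is helical, $\curl(\bB\times\bxi)=(\bxi\cdot\nabla)\bB-(\bB\cdot\nabla)\bxi=0$. Both $\bB$ and $\bxi$ are tangent to the wall, so $\bB\times\bxi$ is normal to it. Hence $\chi$ exists, and $\bB\cdot\nabla\chi=0$.

The potential solves $\Delta\phi=\dv(\bv\times\bB)$ with zero boundary values, so it is helical by uniqueness. Ohm's law therefore gives
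\[
\eta\,\bj\cdot\bxi=\bv\cdot\nabla\chi,\qquad \eta\,\bj\cdot\bB=-\bB\cdot\nabla\phi .
\]
A flux weight $g$ is smooth and $\nabla g$ is parallel to $\nabla\chi$. Thus $g\nabla\chi$ is curl-free and normal to the wall. It is then a gradient and is orthogonal to $\bv$, which proves the first identity. For the second, $\fint g\,\bB\cdot\nabla\phi=-\fint\phi\,\bB\cdot\nabla g=0$.
\end{proof}

The choice $g=1$ already has strong consequences.

\begin{proposition}\label{prop-bal}
Every helical solution of \eqref{mhd} satisfies
\begin{gather}
\langle B_\theta\rangle(1)=1-\frac D2,\qquad \langle B_z\rangle(1)=\beta-\frac{D}{2k},\label{wall2}\\
(1-k\beta)D=-k(\bb,\bj),\label{hel}\\
D\le\frac{2k^2}{k^2+2}.\label{Dmax}
\end{gather}
\end{proposition}

\begin{proof}
The first identity in \eqref{avg} with $g=1$ gives $\fint rj_\theta=D/k$. Together with \eqref{wall}, this proves \eqref{wall2}. The second identity gives
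\[
0=\fint rj_\theta+\beta\fint j_z+(\bb,\bj)=\frac Dk-\beta D+(\bb,\bj),
\]
which is \eqref{hel}. Since $\fint r^2=1/2$, the Cauchy--Schwarz inequality and \eqref{energy} yield
\[
D^2+\frac{2D^2}{k^2}\le\|j_z\|^2+\|j_\theta\|^2\le2D,
\]
and \eqref{Dmax} follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
For an axisymmetric solution, the proof of the first identity in \eqref{avg} applies with $r\be_\theta$ in place of $\bxi$ and with $g=1$. It gives $\fint rj_\theta=0$, so $F=1$ by \eqref{wall}.

For a nontrivial helical solution we have $D>0$, and \eqref{wall2} gives
\begin{equation}\label{FTD}
1-F=\frac{D}{2k\beta},\qquad \Theta=\frac{1-D/2}{\beta}.
\end{equation}
Hence $F<1$ and $\Theta+k(1-F)=1/\beta$. Moreover, \eqref{Dmax} implies $\Theta/(1-F)=2k/D-k\ge2/k$. \qed

\section{The linearized problem at the trivial solution}

In this section we linearize $T_0$ at the origin and compute the index of this fixed point for large $\Ha$. Helical fields have period $2\pi/k$ in $z$, so nothing below depends on $L$.

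Let $V\subset\mathcal V$ and $W\subset\mathcal W$ be the subspaces of helical fields. Rotations about the axis produce circles of helical solutions, and we remove this degeneracy by a reflection symmetry. Let $R$ be the half-turn $(r,\theta,z)\mapsto(r,-\theta,-z)$, and let $R_*$ be its action on vector fields. Set
\[
V^s=\{\bv\in V\mid R_*\bv=\bv\},\qquad W^s=\{\bb\in W\mid R_*\bb=-\bb\},\qquad X=V^s\times W^s .
\]
Thus $\bb\in W^s$ when $b_r$ is odd in $\alpha$ and $b_\theta,b_z$ are even. Since $R_*\be_z=-\be_z$ and $R_*\bB^\beta=-\bB^\beta$, the map $T_\beta$ preserves both $V\times W$ and $X$.

Let $\Lambda$ denote $\partial_\theta$ acting on cylindrical components, that is,
\[
\Lambda\mathbf u=(\bB^0\cdot\nabla)\mathbf u-\be_z\times\mathbf u .
\]
This operator is skew-symmetric in $L^2$, commutes with $\curl$ and anticommutes with $R_*$. On helical fields, $\partial_z=-k\Lambda$. Let $\bar\bb$ be the average of $\bb\in W$ over rotations about the axis. Then $\bb\mapsto\bar\bb$ is an orthogonal projection, and
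\[
W=W_0\oplus W_1,\qquad W_0=\{\bb\mid\Lambda\bb=0\},\qquad W_1=\{\bb\mid\bar\bb=0\}.
\]
We define two compact operators by
\[
Q:W\to V,\quad Q\bb=\cS\Lambda\bb,\qquad\qquad M:W\to W_1,\quad M\bb=-2k\,\cC(\bb-\bar\bb).
\]
The operators $Q$, $M$ and the adjoint $Q^*$ preserve the symmetry classes marked by $s$.

\begin{lemma}\label{lem-lin}
We have $\ker Q=W_0$, and for all $\bv\in V$ and $\bb\in W$,
\begin{equation}\label{lin}
\cS\big[\curl\bb\times\bB^0+2\be_z\times\bb\big]=Q(I-M)\bb,\qquad \cC[\bv\times\bB^0]=-Q^*\bv .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $q$ we have $(\Lambda\bb,\nabla q)=-(\bb,\nabla\partial_\theta q)=0$, so $\Lambda\bb$ is orthogonal to all gradients in $L^2$. If $Q\bb=0$, then $\Lambda\bb$ is itself such a gradient, hence zero. This proves $\ker Q=W_0$.

Since $\curl\bB^0=2\be_z$ and $(\bb\cdot\nabla)\bB^0=\be_z\times\bb$,
\[
\curl\bb\times\bB^0+2\be_z\times\bb=\Lambda\bb+2\be_z\times\bb-\nabla(\bB^0\cdot\bb).
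\]
Next, $\curl M\bb=-2k(\bb-\bar\bb)$, so
\[
\curl(\Lambda M\bb)=-2k\Lambda\bb=2\partial_z\bb=-\curl(2\be_z\times\bb).
\]
Thus $\Lambda M\bb+2\be_z\times\bb$ is curl-free. Its $z$-component has mean zero, so it is a gradient. This proves the first formula in \eqref{lin}.

Finally, $\curl(\bv\times\bB^0)=\Lambda\bv$ and $\bv$ vanishes on the wall. For $\bc\in W$ we get
\[
(\bv\times\bB^0,\curl\bc)=(\Lambda\bv,\bc)=-(\bv,\Lambda\bc)=-(\nabla\bv,\nabla Q\bc),
\]
which is the second formula.
\end{proof}

The eigenfields of $M$ are Chandrasekhar--Kendall fields \cite{CK}. The eigenvalue $1$ corresponds to marginal ideal stability of the uniform-current pinch, a problem that goes back to Tayler \cite{Tayler}. We need an exact count.

\begin{lemma}\label{lem-spec}
The operator $I-M$ is invertible on $W$ if $\sqrt3\,k\notin\{x_1,x_2,\dots\}$. The sum of the algebraic multiplicities of the real eigenvalues $\sigma>1$ of $M$ on $W^s$ equals the number of indices $l$ with $x_l<\sqrt3\,k$.
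\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that nonzero real eigenvalues are semisimple. The corresponding generalized eigenvectors lie in $W_1$, and they are smooth because $M$ gains a derivative. It is therefore enough to prove that $(M\bb,\bc)=(\bb,M\bc)$ for smooth $\bb,\bc\in W_1$; compare \cite{YG}.

Put $\mathbf a=\cC\bb$ and $\mathbf d=\cC\bc$. On the wall,
\[
0=b_r=\partial_\theta a_z-\partial_za_\theta=\partial_\theta(a_z+ka_\theta).
\]
Since $\bar{\mathbf a}=0$, it follows that $a_z+ka_\theta=0$ there. The same holds for $\mathbf d$. Both fields are tangent to the wall, so $\mathbf a\times\mathbf d=0$ on it. Integration by parts gives $(\mathbf a,\curl\mathbf d)=(\curl\mathbf a,\mathbf d)$, as required.

\textbf{Step 2.} We find the eigenfields. For $\sigma\ge1$, the equation $M\bb=\sigma\bb$ is equivalent to
\[
\bb\in W_1,\qquad \curl\bb=\lambda\bb,\qquad \lambda=-2k/\sigma\in[-2k,0).
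\]
Each Fourier mode of $\bb$, with cylindrical components proportional to $e^{in\alpha}$ and $n\ne0$, solves the same problem. For such a mode, let $\nabla'$ be the gradient in the cross-section. Lemma \ref{lem-std}(a) gives
\[
\lambda^2\|\bb\|^2\ge n^2k^2\|\bb\|^2+\|\nabla'\bb\|^2 .
\]
If $\nabla'\bb=0$, then the boundary condition and $\dv\bb=0$ force $\bb=0$. Hence $|n|k<|\lambda|\le2k$ for a nonzero mode, and so $n=\pm1$.

Take $n=1$ and put $\gamma=(\lambda^2-k^2)^{1/2}\in(0,\sqrt3\,k]$. Since $(\Delta+\lambda^2)b_z=0$, the component $b_z$ is a multiple of $\psi=\sJ_1(\gamma r)e^{i\alpha}$. The $r$ and $\theta$ components of $\curl\bb=\lambda\bb$ give
\begin{equation}\label{CK}
\gamma^2b_r=i\Big(\frac\lambda rb_z-k\partial_rb_z\Big),\qquad \gamma^2b_\theta=\frac krb_z-\lambda\partial_rb_z .
\end{equation}
Conversely, $\gamma^{-2}(\lambda\curl+\curl\curl)(\psi\be_z)$ is a smooth solution of $\curl\bb=\lambda\bb$ with $b_z=\psi$. As $\lambda=-\sqrt{k^2+\gamma^2}$, the condition $b_r=0$ on the wall becomes
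\begin{equation}\label{disp}
\gamma\sJ_1'(\gamma)+\sqrt{1+\gamma^2/k^2}\,\sJ_1(\gamma)=0 .
\end{equation}
Each root of \eqref{disp} gives a two-dimensional real eigenspace. By \eqref{CK}, its intersection with $W^s$ is the line on which $b_z$ is a multiple of $\sJ_1(\gamma r)\cos\alpha$. We have $\sigma>1$ exactly when $\gamma<\sqrt3\,k$, and $\sigma=1$ exactly when $\gamma=\sqrt3\,k$.

\textbf{Step 3.} We count the roots. Let $0=t_0<t_1<\cdots$ be the nonnegative zeros of $\sJ_1$. The positive ones are simple, so they do not solve \eqref{disp}. Set
\[
y(\gamma)=\frac{\gamma\sJ_1'(\gamma)}{\sJ_1(\gamma)},\qquad Y(\gamma)=y(\gamma)+\sqrt{1+\gamma^2/k^2}.
\]
Bessel's equation gives $\gamma y'=1-\gamma^2-y^2$. At a zero of $Y$ we therefore have
\[
\gamma Y'=-\gamma^2-\frac{\gamma^2}{k^2}+\frac{\gamma^2/k^2}{\sqrt{1+\gamma^2/k^2}}<0,
\]
and at a zero of $y+2$ we have $\gamma y'=-3-\gamma^2<0$.

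On $(t_{l-1},t_l)$, the function $y$ starts from $+\infty$ (from $1$ if $l=1$) and tends to $-\infty$. Hence each of $Y$ and $y+2$ has exactly one zero in this interval, where it changes from positive to negative. Call the zero of $Y$ $\gamma_l$. The zero of $y+2$ is $x_l$, because $\gamma\sJ_1'+2\sJ_1=\gamma\sJ_0+\sJ_1$. The two functions agree at $\gamma=\sqrt3\,k$. Consequently $\gamma_l-\sqrt3\,k$ and $x_l-\sqrt3\,k$ have the same sign for every $l$. Both assertions follow, the first by the Fredholm alternative.
\end{proof}

Let $K$ be a compact operator with $I-K$ invertible. We write $\ind(I-K)=(-1)^N$, where $N$ is the sum of the algebraic multiplicities of the real eigenvalues of $K$ larger than $1$. This sign is multiplicative and locally constant in the operator norm. If $K$ is the derivative of a compact map at a fixed point, then that fixed point is isolated and its Leray--Schauder index is $\ind(I-K)$, see \cite[Chapter 2]{Dei}.

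\begin{proposition}\label{prop-ind}
Assume \eqref{window}. There is $H_1=H_1(k)$ such that, for $\Ha\ge H_1$, the origin is an isolated fixed point of $T_0$ in $X$ and has index $-1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-lin}, the derivative of $T_0$ at the origin is
\[
K(\bv,\bb)=\big(\nu^{-1}Q(I-M)\bb,\ -\eta^{-1}Q^*\bv\big).
\]
Put $G=Q^*Q$ and $\ep=\nu\eta=\Ha^{-2}$. Then
\[
I-K=\begin{pmatrix}I&0\\ \eta^{-1}Q^*&I\end{pmatrix}
\begin{pmatrix}I&0\\0&I+\ep^{-1}G(I-M)\end{pmatrix}
\begin{pmatrix}I&-\nu^{-1}Q(I-M)\\0&I\end{pmatrix}.
\]
The outer factors are the identity plus a compact nilpotent operator, so they have index $1$. For the middle factor we write
\[
I+\ep^{-1}G(I-M)=(I+\ep^{-1}G)(I-P_\ep M),\qquad P_\ep=G(\ep+G)^{-1}.
\]
The operator $G$ is compact, self-adjoint and nonnegative, so $\ind(I+\ep^{-1}G)=1$. By the spectral theorem, $\|P_\ep\|\le1$ and $P_\ep\to I$ strongly on $(\ker G)^\perp=W_1$ as $\ep\to0$. Since $M$ is compact with range in $W_1$, it follows that $P_\ep M\to M$ in operator norm.

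By Lemma \ref{lem-spec} and \eqref{window}, $I-M$ is invertible on $W^s$ and has index $(-1)^{2l-1}=-1$. The same is then true of $I-P_\ep M$ for small $\ep$.
\end{proof}

\section{Construction of steady reversed-field pinches}

We now combine the results of Sections 2 and 3. Throughout this section, $k$ satisfies \eqref{window} and $P_0>0$ is fixed.

\subsection{A lower bound for the current deficit}

Proposition \ref{prop-ind} isolates the trivial solution, but only in a neighborhood that might shrink as $\Ha\to\infty$. The next result shows that it does not shrink. This is the source of all uniform bounds in Theorem \ref{thm2}.

\begin{proposition}\label{prop-gap}
There is $\delta=\delta(k,P_0)\in(0,1)$ such that, if $\Ha\ge1/\delta$, $\Pm\ge P_0$ and $|\beta|\le\delta$, then every nontrivial helical solution of \eqref{mhd} satisfies $D\ge\delta$.
\end{proposition}

\begin{proof}
Suppose not. Then there are helical solutions $(\bv_n,\bb_n)$ with
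\[
\Ha_n\to\infty,\qquad \Pm_n\ge P_0,\qquad \beta_n\to0,\qquad 0<D_n\to0 .
\]
Put $s_n=\sqrt{D_n}$, $\hat\bb_n=\bb_n/s_n$ and $\hat\bj_n=\curl\hat\bb_n$. By \eqref{energy},
\begin{equation}\label{norm}
\|\hat\bj_n\|^2\le2,\qquad \|\nabla\bv_n\|^2\le 2s_n^2/\Pm_n .
\end{equation}
Along a subsequence, $\hat\bb_n\rightharpoonup\hat\bb$ in $W$ and $\hat\bb_n\to\hat\bb$ in $L^2$. Write $\hat\bj=\curl\hat\bb$. The helicity balance \eqref{hel} reads $1-k\beta_n=-k(\hat\bb_n,\hat\bj_n)$, and in the limit
\begin{equation}\label{nonzero}
(\hat\bb,\hat\bj)=-1/k .
\end{equation}
We reach a contradiction by showing that $\hat\bb=0$.

\textbf{Step 1.} We claim that $(I-M)\hat\bb\in W_0$. Divide the first component of the fixed point equation by $s_n$ and use Lemma \ref{lem-lin}. This gives
\begin{equation}\label{resc}
\frac{\nu_n\bv_n}{s_n}=Q(I-M)\hat\bb_n+\cS\Big[\hat\bj_n\times(\bb_n+\beta_n\be_z)-\frac{(\bv_n\cdot\nabla)\bv_n}{s_n}\Big].
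\end{equation}
By \eqref{norm}, the left-hand side has norm at most $\sqrt2/\Ha_n$ in $V$. By \eqref{norm} and the embedding $H^1\subset L^6$, the bracket has norm at most $C(s_n+|\beta_n|+s_n/P_0)$ in $L^{3/2}$. Letting $n\to\infty$ in \eqref{resc}, we obtain $Q(I-M)\hat\bb=0$. The claim follows from $\ker Q=W_0$.

\textbf{Step 2.} We claim that $\hat\bb\in W_1$. We have $\bB_n\to\bB^0$ in $H^1$, and $\bB^0\times\bxi=r\be_r$. By \eqref{chi}, the flux functions $\chi_n$ converge in $H^2$, hence uniformly, to $\chi^0=(r^2-1)/2$. Apply \eqref{avg} with $g=f(\chi_n)$, divide by $s_n$ and let $n\to\infty$. For every $f\in C^\infty(\mathbb R)$ we obtain
\[
\fint f(\chi^0)\big(\hat j_z+kr\hat j_\theta\big)=0,\qquad \fint f(\chi^0)\,r\hat j_\theta=0 .
\]
Since $\chi^0$ is strictly increasing in $r$, it follows that $\langle\hat j_\theta\rangle=\langle\hat j_z\rangle=0$. Also $\langle\hat j_r\rangle=0$, because $\hat j_r=r^{-1}\partial_\theta\hat b_z-\partial_z\hat b_\theta$. So the rotational average of $\hat\bb$ is a curl-free element of $W$, and it vanishes by Lemma \ref{lem-std}(a).

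The two steps give $(I-M)\hat\bb\in W_0\cap W_1=\{0\}$. By Lemma \ref{lem-spec} and \eqref{window}, $\hat\bb=0$. This contradicts \eqref{nonzero}.
\end{proof}

\subsection{The degree argument}

From now on we set
\[
H_0=\max\{H_1,1/\delta\},
\]
and assume that $\Ha\ge H_0$ and $\Pm\ge P_0$. The flux is treated as an unknown, to be determined by one scalar constraint on $(\beta,D)$.

\begin{proposition}\label{prop-deg}
Let $\beta_1>0$, and let $h:[0,\beta_1]\times[0,2]\to\mathbb R$ be continuous. Assume that
\begin{itemize}
\item[(a)] $h(0,D)>0$ for $0<D<2$;
\item[(b)] $h(\beta,0)<0$ for all $\beta\in[0,\beta_1]$ with $\beta\ge\delta$;
\item[(c)] $h(\beta_1,D)<0$ for $0\le D\le2$.
\end{itemize}
Then \eqref{mhd} has a nontrivial smooth helical solution with $0<\beta<\beta_1$ and $h(\beta,D)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-T}, the set
\[
\Sigma=\{(\beta,u)\in[0,\beta_1]\times X\mid u=T_\beta u\}
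\]
is compact. Let $\Sigma_+$ consist of the points of $\Sigma$ with $u\ne0$ and $h(\beta,D(u))\ge0$.

The set $\Sigma_+$ is closed. Otherwise, a sequence $(\beta_n,u_n)$ in $\Sigma_+$ would converge to a point $(\beta,0)$ with $h(\beta,0)\ge0$. By (b) we would have $\beta<\delta$. Proposition \ref{prop-gap} would then give $D(u_n)\ge\delta$ for large $n$, which contradicts $u_n\to0$.

Suppose that $h$ has no zero on $\Sigma_+$. Then $\Sigma_+$ is also open in $\Sigma$, so $\Sigma_+$ and $\Sigma\setminus\Sigma_+$ are disjoint compact sets. Choose a bounded, relatively open set $O\subset[0,\beta_1]\times X$ which contains $\Sigma_+$ and whose closure does not meet $\Sigma\setminus\Sigma_+$. There is no fixed point on the relative boundary of $O$. By the homotopy invariance of the degree on varying domains \cite{LS}, the number $\deg(I-T_\beta,O_\beta,0)$ does not depend on $\beta$, where $O_\beta$ denotes the slice of $O$ at $\beta$.

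By (c), $O_{\beta_1}$ contains no fixed point, so this degree is $0$.

On the other hand, \eqref{energy} bounds the fixed points of $\tau T_0$ uniformly for $0\le\tau\le1$. Hence the degree of $I-T_0$ on a large ball of $X$ is $1$. Every nonzero fixed point of $T_0$ has $0<D<2$ by \eqref{energy} and \eqref{Dmax}. So by (a), $O_0$ contains all fixed points of $T_0$ except the origin. Additivity and Proposition \ref{prop-ind} give
\[
\deg(I-T_0,O_0,0)=1-(-1)=2,
\]
a contradiction.

Thus $h$ vanishes at some point of $\Sigma_+$. At this point $0<\beta<\beta_1$ by (a) and (c). The corresponding solution is smooth by Lemma \ref{lem-T}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Put $C_0=\max\{1,2k\}/\delta$.

(1) Given $F<1$, apply Proposition \ref{prop-deg} with
\[
h(\beta,D)=D-2k(1-F)\beta,\qquad \beta_1=\frac{2}{k(1-F)} .
\]
Conditions (a)--(c) are immediate. By \eqref{FTD}, the resulting solution has reversal parameter $F$.

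Either $\beta>\delta$, or Proposition \ref{prop-gap} applies and gives $2k(1-F)\beta=D\ge\delta$. In both cases,
\begin{equation}\label{betab}
\Theta\le\frac1\beta\le\frac{\max\{1,\,2k(1-F)\}}{\delta}\le C_0(2-F).
\end{equation}
The lower bound in \eqref{Tbound} is contained in Theorem \ref{thm1}.

(2) Given $\Theta>C_0$, apply Proposition \ref{prop-deg} with
\[
h(\beta,D)=1-\frac D2-\Theta\beta,\qquad \beta_1=\delta .
\]
Condition (a) is clear, and (b) and (c) hold because $\Theta\delta>1$. By \eqref{FTD}, the resulting solution has pinch parameter $\Theta$.

Since $\beta<\delta$, Proposition \ref{prop-gap} gives $D\ge\delta$. As $\Theta\le1/\beta$, we obtain
\[
1-F=\frac{D}{2k\beta}\ge\frac{\delta\,\Theta}{2k}\ge\frac{\Theta}{C_0}>1 .
\]
The remaining inequality is again contained in Theorem \ref{thm1}. \qed

\subsection{Proof of Theorem \ref{thm3}}

The proof has two steps.

\textbf{Step 1.} We pass to the limit. By \eqref{law} and \eqref{Tbound}, the fluxes $\beta_n$ lie in a compact subset of $(0,\infty)$. By \eqref{energy},
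\[
\|\bj_n\|\le2,\qquad \|\nabla\bv_n\|\le2\,\Pm_n^{-1/2},\qquad \nu_n\|\nabla\bv_n\|\le2/\Ha_n .
\]
Hence $\bv_n\to0$ in $H^1$. Along a subsequence, $\beta_n\to\beta>0$, and $\bB_n$ converges to a helical field $\bB$ weakly in $H^1$ and strongly in $L^4$. The limit is divergence-free and tangent to the wall. By \eqref{wall}, the wall averages converge, so $\bB$ has reversal parameter $F$ and satisfies \eqref{Tbound}.

The viscous and inertial terms tend to zero in $H^{-1}$, and $\bJ_n\times\bB_n\rightharpoonup\bJ\times\bB$ in $L^{4/3}$. Therefore $\cS[\bJ\times\bB]=0$. Since $\bJ\times\bB\in L^{3/2}$, this means that $\bJ\times\bB=\nabla p$ with $p\in W^{1,3/2}(\Om)$.

The flux functions $\chi_n$ are bounded in $H^2$, so they converge uniformly to the flux function $\chi$ of $\bB$. If $f(\chi)\mathbf 1_U$ is a flux weight for $\bB$, then $f(\chi_n)\mathbf 1_U$ is a flux weight for $\bB_n$ when $n$ is large, and these weights converge uniformly. Passing to the limit in \eqref{avg}, we obtain \eqref{ohmic}.

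\textbf{Step 2.} We show that $\bB$ is not axisymmetric. Suppose that it is. Being also helical, it has the form $\bB=B_\theta(r)\be_\theta+B_z(r)\be_z$ with $B_\theta,B_z\in H^1_{\rm loc}((0,1])$. Then $\chi=\chi(r)$, and $\chi'=B_\theta-krB_z$ is continuous on $(0,1]$. Put $\bj=\bJ-2\be_z$, so that $j_r=0$, and let $Z$ be the subset of $\Om$ on which $\chi'(r)=0$.

Let $[r_1,r_2]\subset(0,1)$ be an interval on which $\chi'\ne0$, and let $U=\{r_1<r<r_2\}$. The functions $f(\chi)$, with $f$ smooth and compactly supported in $\chi((r_1,r_2))$, are dense in $L^2(r_1,r_2)$. So \eqref{ohmic} gives $\bj\cdot\bxi=\bj\cdot\bB=0$ a.e.\ in $U$. There $\bxi$ and $\bB$ span the plane of $\be_\theta$ and $\be_z$, hence $\bj=0$. Thus $\bj=0$ a.e.\ outside $Z$.

On $Z$ we have $\bB=B_z\bxi$. The derivative of an $H^1$ function vanishes a.e.\ on each of its level sets, so $B_\theta'=kB_z+krB_z'$ a.e.\ on $Z$. Consequently, a.e.\ on $Z$,
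\begin{equation}\label{onZ}
j_\theta=-B_z',\qquad j_z=2(kB_z-1)+krB_z',
\end{equation}
and therefore
\[
\bj\cdot\bxi=2(kB_z-1),\qquad \bj\cdot\bB=2B_z(kB_z-1).
\]
Now \eqref{ohmic} with $g=1$ gives
\[
0=\fint\big(k\,\bj\cdot\bB-\bj\cdot\bxi\big)=2\fint(kB_z-1)^2\,\mathbf 1_Z .
\]
Hence $B_z=1/k$ a.e.\ on $Z$, and so $B_z'=0$ a.e.\ on $Z$. By \eqref{onZ}, $\bj=0$ a.e.\ on $Z$ as well.

We have shown that $\bj=0$ in $\Om$. By \eqref{wall} this means $F=1$, contrary to our choice of $F$. \qed

\end{document}
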